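\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Global center-stable manifold]{A short construction of the global center-stable manifold for the defocusing energy critical wave equation with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jia, Liu, Schlag and Xu proved that, for the defocusing quintic wave equation on $\R^3$ with a decaying potential, the data whose solutions scatter to a given hyperbolic steady state form a path connected $C^1$ submanifold of the energy space. Its codimension is the number of unstable modes. We give a short proof of this theorem, with no symmetry or size restriction. There are two ingredients. (i) One fixed point argument in a Morawetz--Strichartz norm produces a graph over a convex set, which every scattering solution eventually enters. (ii) A continuity argument in the position of a light cone controls a scattering solution by its data and its radiation. Since the radiation depends continuously on the data, the entry time is locally uniform. Reversed Strichartz estimates and precise asymptotics of eigenfunctions are not used.
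\end{abstract}

\maketitle

\section{Introduction}

Let $\beta>2$, and let $Y$ be the space of continuous functions $V:\R^3\to\R$ for which $(1+|x|)^{\beta}V$ is bounded. Given $V\in Y$, we consider real solutions of
\begin{equation}\label{eq:main}
\partial_{tt}u-\Delta u-Vu+u^5=0
\end{equation}
in the energy space $\HH=\dot H^1\times L^2(\R^3)$. The global theory of the quintic equation \cite{Gri,SS,BG} carries over to \eqref{eq:main}, see \cite[Section 2]{JLX}. Each element of $\HH$ is the initial value of exactly one solution with $\vec u=(u,\partial_tu)\in C(\R;\HH)$ and $u\in L^5_{\rm loc}(\R;L^{10})$. This solution conserves
\[
\E(\vec u)=\int_{\R^3}\Big[\frac{|\nabla u|^2}{2}+\frac{(\partial_tu)^2}{2}-\frac{Vu^2}{2}+\frac{u^6}{6}\Big]\,dx .
\]
We write $\vec S(t)$ for the flow.

A sufficiently attractive potential supports nonzero steady states $\phi\in\dot H^1$, which may include sign-changing excited states. A steady state is called \emph{hyperbolic} if zero is neither an eigenvalue nor a resonance of
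\[
\LL_\phi=-\Delta-V+5\phi^4 .
\]
In the radial class and for generic $V$, Jia, Liu and Xu \cite{JLX} showed that every solution converges to a steady state modulo a free wave. Jia, Liu, Schlag and Xu \cite{JLSX1} then showed that an unstable steady state attracts only a manifold of finite codimension. Both papers rely on the radial channel of energy method of Duyckaerts, Kenig and Merle \cite{DKM1}. The manifold theorem was extended to nonradial solutions in \cite{JLSX}, and Duyckaerts and Yang \cite{DY} later followed the same scheme for a radial problem outside a ball.

A solution $u$ \emph{scatters to} $(\phi,0)$ if $\vec u(t)-(\phi,0)-\vec u^L(t)\to0$ in $\HH$ as $t\to+\infty$ for some finite energy free wave $u^L$. Our purpose is to give a short proof of the main result of \cite{JLSX}.

\begin{theorem}\label{th:main}
Let $V\in Y$ and let $(\phi,0)$ be a hyperbolic steady state of \eqref{eq:main}. Let $n$ be the number of negative eigenvalues of $\LL_\phi$, counted with multiplicity, and put
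\[
\M_\phi=\big\{(u_0,u_1)\in\HH:\ \vec S(t)(u_0,u_1)\text{ scatters to }(\phi,0)\big\}.
\]
Then $\M_\phi$ is a path connected, embedded $C^\infty$ submanifold of $\HH$ of codimension $n$. In particular, it is open when $n=0$.
\end{theorem}

Theorem 1.1 of \cite{JLSX} is stated with $C^1$ regularity, for potentials having finitely many steady states, all hyperbolic. It follows by applying Theorem~\ref{th:main} to each steady state.

We keep the two guiding ideas of \cite{JLSX}. The local manifold comes from the Lyapunov--Perron method, and a return to $\phi$ is excluded because unstable modes radiate energy, an observation of Duyckaerts, Kenig and Merle \cite{DKM2}. The simplification lies in how each idea is carried out.

(i) The equation for $h=u-\phi$ contains the term $\phi^3h^2$, which calls for an $L^2_t$ bound on $h$. The $L^2_tL^\infty_x$ Strichartz estimate is false \cite{KM}, and \cite{JLSX} uses the reversed Strichartz estimates of Beceanu and Goldberg \cite{BeGo} in its place. Because $\phi$ decays, a weighted $L^2_tL^6_x$ bound is enough, and Morawetz's inequality supplies one. The resulting norm depends continuously on the region over which it is taken, and its tails tend to zero. We then need only one fixed point argument, centered at $\phi$ itself, for data of any energy whose linear evolution is small. These data form a convex set, so path connectedness comes for free. Large radiation is also allowed, by a different method, in the construction of Krieger, Nakanishi and Schlag \cite{KNS}.

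(ii) One must show that no other part of $\M_\phi$ accumulates on the local manifold. In \cite{JLSX} a departing solution is followed to an exit time, its energy is expanded in modes, the dominant mode is allowed to grow, and a second emission of energy is detected by means of Meshkov's asymptotics for eigenfunctions \cite{Mesh}. We replace this analysis by an a priori estimate for scattering solutions, Theorem~\ref{th:noreturn}, proved by sliding a light cone forward in time. Its input is a linear inequality on the $n$-dimensional space of unstable modes. By finite dimensionality it suffices to know that no single mode is nonradiative, and we prove this directly.

Besides the Cauchy theory, we quote only the standard estimates for the free wave equation and the Agmon--Kato theorem. They are stated in Section~\ref{sec:local}, where the local manifold is built. Section~\ref{sec:channel} contains the estimates outside light cones. Section~\ref{sec:global} proves the no-return estimate and Theorem~\ref{th:main}.

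\section{The local center-stable manifold}\label{sec:local}

We fix $V$ and $\phi$ once and for all, and implicit constants may depend on them. Lowering $\beta$, we assume $2<\beta<3$, and we fix $s$ with
\[
1<2s<\beta-1 .
\]
Set $\jx=(1+|x|^2)^{1/2}$, $\|g\|_{L^2_{\pm s}}=\|\jx^{\pm s}g\|_{L^2}$ and $\Box=\partial_{tt}-\Delta$. For $A\subset\R^3$ put $\|(f_0,f_1)\|^2_{\HH(A)}=\int_A(|\nabla f_0|^2+f_1^2)\,dx$. Let $U(t)$ be the free wave group, which is unitary on $\HH$. For $\lambda\in\R$, let $R_0(\lambda)$ be convolution with $e^{i\lambda|x|}/(4\pi|x|)$.

We have $R_0(0)\jx^{-a}\lesssim\jx^{-\min(a-2,1)}$ for $a>2$, $a\ne3$. Iterating this bound finitely many times gives
\begin{equation}\label{eq:decay}
\psi\in L^\infty,\quad |\psi|\lesssim R_0(0)\big(\jx^{-\beta}|\psi|\big)\quad\Longrightarrow\quad|\psi|\lesssim\jx^{-1}.
\end{equation}
This applies to $\phi$. Indeed, Kato's inequality gives
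\[
-\Delta|\phi|\le|V||\phi|-|\phi|^5\le b:=\min\big(|V||\phi|,|V|^{5/4}\big),
\]
and $R_0(0)b$ is bounded. The function $|\phi|-R_0(0)b$ is subharmonic and at most $|\phi|\in L^6$, so averaging over large balls shows that it is nonpositive. Hence $|\phi|\lesssim\jx^{-1}$.

The function $h=u-\phi$ solves
\begin{equation}\label{eq:h}
\Box h=Wh+N(h),
\end{equation}
where
\[
W=V-5\phi^4=O(\jx^{-\beta}),\qquad N(h)=-\sum_{j=2}^5\binom5j\phi^{5-j}h^j .
\]
Let $h_f$ be the solution of \eqref{eq:h} with data $f\in\HH$, and write $\Phi_tf=\vec h_f(t)$. We work with the flow-invariant set $\M=\M_\phi-(\phi,0)$. Thus $f\in\M$ if and only if there is $f^+\in\HH$, necessarily unique, with
\[
\|\Phi_tf-U(t)f^+\|_\HH\to0\qquad(t\to\infty).
\]

The operator $\LL_\phi=-\Delta-W$ has essential spectrum $[0,\infty)$ and finitely many negative eigenvalues $-k_1^2,\dots,-k_n^2$, with $k_j>0$. Let $\rho_1,\dots,\rho_n\in H^2$ be corresponding real orthonormal eigenfunctions. The unstable solutions of $\Box v=Wv$ and their data form the $n$-dimensional spaces
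\[
E_u=\Big\{\sum_{j=1}^na_je^{k_jt}\rho_j:\ a_j\in\R\Big\},\qquad X_u=\{\vec v(0):\ v\in E_u\}.
\]

We recall three standard facts.

\smallskip
(A) \emph{Each $\Phi_t$ is a $C^\infty$ diffeomorphism of $\HH$.} On a bounded time interval, Duhamel's formula is a polynomial equation in $L^5_tL^{10}_x$. Its linearization is a wave equation with a potential in $L^{5/4}_tL^{5/2}_x$, which is uniquely solvable. So the implicit function theorem applies, and the inverse of $\Phi_t$ is $\Phi_{-t}$.

\smallskip
(B) \emph{Strichartz and Morawetz estimates.} If $\Box h=F_1+F_2$ on a time interval containing $t_0$, then, uniformly in the interval,
\begin{multline*}
\|\vec h\|_{L^\infty_t\HH}+\|h\|_{L^5_tL^{10}_x}+\|\jx^{-s}\nabla h\|_{L^2_{t,x}}+\|\jx^{-s-1}h\|_{L^2_{t,x}}\\
\lesssim\|\vec h(t_0)\|_\HH+\|F_1\|_{L^1_tL^2_x}+\|F_2\|_{L^2_tL^2_s}.
\end{multline*}
The weighted bounds go back to \cite{Mor}. For this form, see the Minkowski case of \cite[Section 1.2]{MST} and \cite[Theorem 6]{MT}.

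\smallskip
(C) \emph{The Agmon--Kato theorem.} For real $|\lambda|\ge1$ one has $\|R_0(\lambda)\|_{L^2_s\to L^2_{-s}}\lesssim|\lambda|^{-1}$. If $W$ is real and $O(\jx^{-\beta})$ with $1<2s<\beta$, then $I-WR_0(\lambda)$ is injective on $L^2_s$ for all real $\lambda\neq0$. See \cite{Ag,Kato59} and \cite[Sections XIII.8 and XIII.13]{RS}.

\smallskip
For $D\subset\R\times\R^3$ define
\[
\|h\|_{Z(D)}=\|\one_Dh\|_{L^5_tL^{10}_x}+\|\jx^{-s}\one_Dh\|_{L^2_tL^6_x},
\]
and abbreviate $Z=Z([0,\infty)\times\R^3)$. By Sobolev's inequality applied to $\jx^{-s}h$, the left side of (B) controls this norm. Let $\|f\|_*$ be the $Z$ norm of the free wave with data $f$. Then $\|f\|_*\lesssim\|f\|_\HH$. Dominated convergence gives $\|U(T)f\|_*\to0$ as $T\to\infty$, and therefore
\begin{equation}\label{eq:tail}
\lim_{T\to\infty}\|\Phi_Tf\|_*=0\qquad\text{for every }f\in\M .
\end{equation}

We have $\jx^{2s}W\in L^3$, $\jx^{2s-3}\in L^6$ and $|\phi^{5-j}h^j|\lesssim\jx^{-3}h^2+|h|^5$ for $2\le j\le5$. H\"older's inequality yields
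\begin{align}
\|\one_DWh\|_{L^2_tL^2_s}&\le\|\jx^{2s}W\|_{L^3(|x|\ge r)}\|h\|_{Z(D)}\quad\text{if }D\subset\{|x|\ge r\},\ r\ge0,\label{eq:W}\\
\|\one_DN(h)\|_{L^1_tL^2_x}&\lesssim\|h\|_{Z(D)}^2+\|h\|_{Z(D)}^5.\label{eq:N}
\end{align}
The same bound shows that $N:Z\to L^1_tL^2_x$ is a sum of bounded multilinear maps of degrees $2$ to $5$. In particular $N$ is smooth, and $N(0)=0$, $N'(0)=0$.

The next lemma contains all the linear theory that we need. It is close in spirit to the exponential trichotomy of \cite{MST}. We prove it at the end of the section.

\begin{lemma}\label{lem:linear}
For $f\in\HH$ and $F\in L^1([0,\infty);L^2)$ there is a unique $h=\G(f,F)\in Z$ with $\vec h\in C([0,\infty);\HH)$ such that
\[
\Box h=Wh+F,\qquad\vec h(0)\in f+X_u .
\]
The map $\G$ is linear, and
\begin{equation}\label{eq:linear}
\|h\|_Z+\sup_{t\ge0}\|\vec h(t)-U(t)f\|_\HH\lesssim\|f\|_*+\|F\|_{L^1_tL^2_x}.
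\end{equation}
\end{lemma}

\begin{theorem}\label{th:local}
There are $\delta>0$ and a path connected, embedded $C^\infty$ submanifold $\NN\subset\HH$ of codimension $n$ such that
\[
0\in\{f\in\HH:\ \|h_f\|_Z\le\delta/2\}\subset\NN\subset\M .
\]
\end{theorem}

\begin{proof}
The set $B=\{f\in\HH:\|\G(f,0)\|_Z<\delta\}$ is open and convex. If $\delta$ is small and $f\in B$, then by \eqref{eq:linear} and the properties of $N$ the map
\[
h\longmapsto\G(f,N(h))=\G(f,0)+\G(0,N(h))
\]
is a contraction of the ball $\|h\|_Z\le2\delta$ into its interior. By the implicit function theorem, the fixed point $h$ and its initial value $\Psi(f):=\vec h(0)\in f+X_u$ depend smoothly on $f$. Put $\NN=\Psi(B)$.

Uniqueness in Lemma~\ref{lem:linear} shows that $\G(a,0)=0$ for $a\in X_u$. Hence $B+X_u=B$ and $\Psi(f+a)=\Psi(f)$. It follows that $\NN$ is the graph of the smooth map
\[
B\cap X_u^\perp\ni f\longmapsto\Psi(f)-f\in X_u
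\]
over a convex open subset of $X_u^\perp$. So it is a path connected submanifold of codimension $n$.

The fixed point solves \eqref{eq:h}, and $Wh\in L^2_tL^2_s$, $N(h)\in L^1_tL^2_x$ on $[0,\infty)$. By (B), $U(-t)\vec h(t)$ is Cauchy in $\HH$ as $t\to\infty$. Thus $\NN\subset\M$.

Finally, suppose that $\|h_f\|_Z\le\delta/2$. Uniqueness in Lemma~\ref{lem:linear} gives $h_f=\G(f,N(h_f))$, whence $\|\G(f,0)\|_Z\le\delta/2+C\delta^2<\delta$. So $f\in B$, the fixed point is $h_f$, and $f=\Psi(f)\in\NN$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Uniqueness holds because a nonzero element of $E_u$ grows exponentially and so does not lie in $Z$. For existence we solve the equation on the whole time axis by the Fourier transform in $t$, as in Kato's theory of smooth perturbations \cite{Kato66}. The part of the solution in $t<0$ will produce the correction in $X_u$.

For $g\in L^2(\R;L^2_s)$, let
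\[
Kg(t,x)=\int_{\R^3}\frac{g(t-|x-y|,y)}{4\pi|x-y|}\,dy
\]
be the retarded solution of $\Box w=g$. By (B), $w=Kg$ satisfies
\begin{equation}\label{eq:K}
\|w\|_{Z(\R\times\R^3)}+\sup_{t\in\R}\|\vec w(t)\|_\HH\lesssim\|g\|_{L^2_tL^2_s},\qquad\lim_{t\to-\infty}\|\vec w(t)\|_\HH=0 .
\end{equation}

\smallskip
\noindent\emph{Step 1: $I-WK$ is invertible on $L^2(\R;L^2_s)$.}
The Fourier transform in $t$ turns $WK$ into the multiplier $WR_0(\lambda)$. Since $2s>1$ and $2\beta-2s>3$,
\[
\iint\jx^{2s}W(x)^2\,|x-y|^{-2}\langle y\rangle^{-2s}\,dy\,dx<\infty .
\]
So $WR_0(\lambda)$ is a Hilbert--Schmidt operator on $L^2_s$, and it is norm continuous in $\lambda$ by dominated convergence. By (C), its norm tends to zero as $|\lambda|\to\infty$, and $I-WR_0(\lambda)$ is injective for $\lambda\ne0$.

For $\lambda=0$, suppose that $g\in L^2_s$ and $g=W\psi$ with $\psi=R_0(0)g$. Then $\psi$ is bounded by the Cauchy--Schwarz inequality, so $\psi=O(\jx^{-1})$ by \eqref{eq:decay}. Thus $g\in L^{6/5}$, $\psi\in\dot H^1$ and $\LL_\phi\psi=0$. Hyperbolicity forces $\psi=0$, and so $g=0$.

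By the Fredholm alternative, $(I-WR_0(\lambda))^{-1}$ exists for every real $\lambda$. It is continuous in $\lambda$ and tends to $I$ at infinity, so it is uniformly bounded. Plancherel's theorem completes the step.

\smallskip
\noindent\emph{Step 2: the solution.}
Let $h_0$ solve $\Box h_0=F$ for $t\ge0$ with data $f$, and set $h_0=0$ for $t<0$. Define
\[
g=(I-WK)^{-1}Wh_0,\qquad w=Kg,\qquad h=h_0+w .
\]
Then $\Box w=g=Wh$ on $\R\times\R^3$, so $\Box h=Wh+F$ for $t>0$. By (B), \eqref{eq:W} and Step 1, $\|g\|_{L^2_tL^2_s}\lesssim\|f\|_*+\|F\|_{L^1_tL^2_x}$. Now (B) and \eqref{eq:K} give \eqref{eq:linear}. Since $\vec h(0)=f+\vec w(0)$, it remains to prove that $\vec w(0)\in X_u$.

\smallskip
\noindent\emph{Step 3: the correction is unstable.}
For $t<0$ we have $\Box w=Ww$. The form $Q(\psi)=\int(|\nabla\psi|^2-W\psi^2)$ is continuous on $\dot H^1$. So is the pairing $\langle\psi,\rho_j\rangle$, because $k_j^2\rho_j=\Delta\rho_j+W\rho_j\in\dot H^{-1}$. By the spectral theorem and density,
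\[
Q(\psi)+\sum_jk_j^2\langle\psi,\rho_j\rangle^2\ge0\qquad(\psi\in\dot H^1).
\]
The function $c_j(t)=\langle w(t),\rho_j\rangle$ solves $c_j''=k_j^2c_j$ for $t<0$ and tends to zero at $-\infty$. Hence $c_j=a_je^{k_jt}$. The remainder $\gamma=w-\sum_ja_je^{k_jt}\rho_j$ solves $\Box\gamma=W\gamma$, satisfies $Q(\gamma)\ge0$, and $\vec\gamma(t)\to0$ as $t\to-\infty$. Its conserved energy $\|\partial_t\gamma\|_{L^2}^2+Q(\gamma)$ is therefore zero. So $\partial_t\gamma=0$, and then $\gamma=0$, for $t\le0$.
\end{proof}

\section{Channel of energy for the unstable modes}\label{sec:channel}

This section concerns the regions
\[
D_\tau=\{(t,x):\ t\ge0,\ |x|>t-\tau\},\qquad\tau\in\R .
\]
They increase with $\tau$ and exhaust $\{t\ge0\}$. By finite speed of propagation, a solution in $D_\tau$ is determined by its data and by its source term in $D_\tau$.

We start with a perturbative fact of a familiar kind, compare \cite[Sections 2 and 3]{JLX}: far from the origin the potential is negligible.

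\begin{lemma}\label{lem:exterior}
There are $r_0,\delta_0>0$ such that, if $\|f\|_*\le\delta_0$, then $h=h_f$ satisfies
\[
\|h\|_{Z(D_{-r_0})}+\sup_{t\ge0}\|\vec h(t)-U(t)f\|_{\HH(|x|>t+r_0)}\lesssim\|f\|_* .
\]
The same bound holds for the solution of $\Box h=Wh$ with arbitrary data $f\in\HH$.
\end{lemma}

\begin{proof}
Let $D=D_{-r_0}\cap\{t<T\}$ and $y(T)=\|h\|_{Z(D)}$. The function $y$ is finite and continuous, and $y(0)=0$. In $D$, $h$ agrees with the solution of $\Box\tilde h=\one_D(Wh+N(h))$ with data $f$. For $r_0$ large, (B), \eqref{eq:W} and \eqref{eq:N} give
\[
y+\sup_{0\le t<T}\|\vec h(t)-U(t)f\|_{\HH(|x|>t+r_0)}\le\|f\|_*+\tfrac12y+C(y^2+y^5).
\]
A continuity argument in $T$ finishes the proof. In the linear case the terms $y^2$ and $y^5$ are absent, so no smallness is needed.
\end{proof}

Next we show that an eigenfunction cannot decay faster than the free rate $e^{-k|x|}/|x|$. This also follows from the asymptotics of Meshkov \cite{Mesh}, which are used for this purpose in \cite{DKM2,JLSX}. We give a direct proof by Kato's monotonicity method \cite{Kato59}, with a weight comparable to $e^{k|x|}$ at infinity.

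\begin{lemma}\label{lem:rellich}
Let $\rho\in H^2$ be real, with $\LL_\phi\rho=-k^2\rho$ and $k>0$. If
\begin{equation}\label{eq:norad}
\lim_{t\to\infty}e^{2kt}\int_{|x|>t}\big(|\nabla\rho|^2+\rho^2\big)\,dx=0,
\end{equation}
then $\rho=0$.
\end{lemma}

\begin{proof}
We use only that $|W|\lesssim\jx^{-2}$, so after rescaling we may take $k=1$. Write $x=r\omega$. In this proof, primes denote $r$-derivatives, and norms and inner products are those of $L^2(\mathbb S^2)$. Choose $m\ge1+\sup r^2(1+r)^2W^2$ and put
\[
\theta(r)=r+m\log\frac r{r+2m},\qquad\sigma(r)=\frac{2m}{r+2m},\qquad z(r,\omega)=re^{\theta(r)}\rho(r\omega).
\]
Then
\[
z''-2\theta'z'+r^{-2}(q+\Delta_{\mathbb S^2})z=-Wz,\qquad q:=r^2\big((\theta')^2-\theta''-1\big).
\]
From $\theta'=1+m\sigma/r$, $r\sigma=2m(1-\sigma)$ and $\sigma'=-\sigma^2/(2m)$ we obtain
\[
q=m^2(2-\sigma)^2+m\sigma(2-\sigma),\qquad q'=\sigma^2\big(m+(m-1)(1-\sigma)\big)\ge\frac m{(1+r)^2}.
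\]
In particular $q$ is bounded.

Since $\rho\in H^2$, the function
\[
P(r)=r^2\|z'\|^2+q\|z\|^2-\|\nabla_\omega z\|^2
\]
is locally absolutely continuous on $(0,\infty)$. Elliptic regularity gives $\rho\in C^1$, so $P(0+)=0$. Pairing the equation with $2r^2z'$, we find
\begin{equation}\label{eq:mono}
\begin{split}
P'&=(2r+4r^2\theta')\|z'\|^2+q'\|z\|^2-2r^2\langle Wz,z'\rangle\\
&\ge3r^2\|z'\|^2+(1+r)^{-2}\|z\|^2 .
\end{split}
\end{equation}
Here we used $\theta'\ge1$, the bound $2|\langle Wz,z'\rangle|\le\|z'\|^2+\|Wz\|^2$, and the choice of $m$.

Suppose that $\rho\ne0$. Then \eqref{eq:mono} shows that $P(r)\ge c>0$ for large $r$. On the other hand $\theta\le r$, and $\theta'$ is bounded for $r\ge1$, so \eqref{eq:norad} implies
\begin{equation}\label{eq:zsmall}
\int_t^{t+1}\big(\|z\|^2+\|z'\|^2\big)\,dr\to0\qquad(t\to\infty).
\end{equation}
Consequently $\|z(r)\|\to0$, and $q\|z\|^2\le P/2$ for large $r$. For such $r$ we get $P\le2r^2\|z'\|^2\le P'$. Thus $P$ grows exponentially, and so does $\|z'\|^2\ge P/(2r^2)$. This contradicts \eqref{eq:zsmall}.
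\end{proof}

We can now bound an unstable mode outside a light cone by the energy that it radiates there.

\begin{lemma}\label{lem:channel}
For all $v\in E_u$ and $\tau\in\R$, with a constant independent of $\tau$,
\[
\|v\|_{Z(D_\tau)}\lesssim\limsup_{t\to\infty}\|\vec v(t)\|_{\HH(|x|>t-\tau)} .
\]
\end{lemma}

\begin{proof}
Since $E_u$ is invariant under time translation, it suffices to prove
\[
\|v\|_{Z(\{t\in\R,\ |x|>t\})}\lesssim p(v):=\limsup_{t\to\infty}\|\vec v(t)\|_{\HH(|x|>t)} .
\]
Both sides are finite. For $t\le r_0$ this is because $v$ decays exponentially as $t\to-\infty$, and for $t\ge r_0$ we apply Lemma~\ref{lem:exterior} to $v(\cdot+r_0)$. So both sides are seminorms on the finite dimensional space $E_u$, and we need only check that $p$ is a norm.

For $a>0$ we have $p(v(\cdot-a))\le p(v)$. Hence the subspace $\{p=0\}$ is invariant under these translations, and therefore under $\partial_t$, which is diagonalizable on $E_u$. If this subspace were nontrivial, it would contain an eigenvector $e^{kt}\rho$, with $\rho\ne0$ and $\LL_\phi\rho=-k^2\rho$. But $p(e^{kt}\rho)=0$ is exactly \eqref{eq:norad}, which Lemma~\ref{lem:rellich} excludes.
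\end{proof}

\section{The global center-stable manifold}\label{sec:global}

The argument of this section can be described as follows. After a long time, a scattering solution has dispersed and has emitted nearly all of its radiation. The quantity
\[
\eta(f)=\|f\|_*+\|f^+-f\|_\HH,\qquad f\in\M,
\]
measures how far $f$ is from this state. We show that $\eta$ is continuous on $\M$. We then show that a solution with small $\eta$ can never make an excursion away from $\phi$, since by Lemma~\ref{lem:channel} an excursion would alter $f^+$. Thus all nearby points of $\M$ enter $\NN$ by a common time.

Continuity of $\eta$ comes from a comparison of energies, which is also the mechanism in \cite{JLSX}.

\begin{lemma}\label{lem:cont}
The map $f\mapsto f^+$ is continuous from $\M$, with the topology induced by $\HH$, to $\HH$.
\end{lemma}

\begin{proof}
Since $\phi$ is a steady state and $W\in L^{3/2}$,
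\[
\E\big((\phi,0)+\vec h\big)=\E(\phi,0)+\tfrac12\|\vec h\|_\HH^2+O\big(\|h\|_{L^6}^2+\|h\|_{L^6}^6\big).
\]
Free waves tend to zero in $L^6$, by dispersion and density. Conservation of energy therefore gives
\[
\E\big((\phi,0)+f\big)=\E(\phi,0)+\tfrac12\|f^+\|_\HH^2\qquad(f\in\M).
\]
Let $f_j\to f$ in $\M$. Then $\|f_j^+\|_\HH\to\|f^+\|_\HH$, so it is enough to prove that $f_j^+\to f^+$ weakly.

Let $\chi\in C_c^\infty\times C_c^\infty$ be supported in $\{|x|<A\}$. By the strong Huygens principle, $U(t)\chi$ is supported in $\{|x|>t-A\}$. Using \eqref{eq:tail}, take $T\ge A+r_0$ so large that $\|\Phi_Tf\|_*<\delta_0$. Then $\|\Phi_Tf_j\|_*<\delta_0$ for large $j$. Lemma~\ref{lem:exterior}, applied to $\Phi_Tf_j$, gives for $t\ge T$
\[
\big|\big\langle\Phi_tf_j-U(t-T)\Phi_Tf_j,\,U(t)\chi\big\rangle_\HH\big|\lesssim\|\Phi_Tf_j\|_*\|\chi\|_\HH .
\]
As $t\to\infty$, the left side tends to $|\langle f_j^+-U(-T)\Phi_Tf_j,\chi\rangle_\HH|$. The same estimate holds for $f$, and $\Phi_Tf_j\to\Phi_Tf$. Hence
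\[
\limsup_{j\to\infty}|\langle f_j^+-f^+,\chi\rangle_\HH|\lesssim\|\Phi_Tf\|_*\|\chi\|_\HH .
\]
The right side tends to zero as $T\to\infty$. Since such $\chi$ are dense in $\HH$, the lemma follows.
\end{proof}

The following no-return estimate is the central step.

\begin{theorem}\label{th:noreturn}
There is $\delta_1>0$ such that $\|h_f\|_Z\lesssim\eta(f)$ for every $f\in\M$ with $\eta(f)\le\delta_1$.
\end{theorem}

\begin{proof}
Write $h=h_f$ and $y(\tau)=\|h\|_{Z(D_\tau)}$.

\smallskip
\noindent\emph{Step 1: $y$ is finite and continuous.}
Given $\tau$, use \eqref{eq:tail} to choose $T\ge\max(0,\tau+r_0)$ with $\|\Phi_Tf\|_*\le\delta_0$. On $\{0\le t\le T\}$ the norm of $h$ is finite by the Cauchy theory. The rest of $D_\tau$ lies in $\{t\ge T,\ |x|>t-T+r_0\}$, where it is finite by Lemma~\ref{lem:exterior}. So $y(\tau)<\infty$. By dominated convergence, $y$ is continuous and $y(\tau)\to0$ as $\tau\to-\infty$.

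\smallskip
\noindent\emph{Step 2: an inequality for $y$.}
Fix $\tau$, and set
\[
F=\one_{D_\tau}N(h),\qquad g=\G(f,F).
\]
By \eqref{eq:linear} and \eqref{eq:N},
\begin{equation}\label{eq:g}
\|g\|_Z+\sup_{t\ge0}\|\vec g(t)-U(t)f\|_\HH\lesssim\|f\|_*+y(\tau)^2+y(\tau)^5 .
\end{equation}
Let $v\in E_u$ have data $\vec g(0)-f$. Then $h$ and $g-v$ have the same data, and both solve $\Box w=Ww+F$ in $D_\tau$. By finite speed of propagation, $h=g-v$ in $D_\tau$. In that region we therefore have
\[
\vec v(t)=\big(\vec g(t)-U(t)f\big)+U(t)(f-f^+)+\big(U(t)f^+-\vec h(t)\big).
\]
The first term is bounded by \eqref{eq:g}, the second has norm at most $\eta(f)$, and the third tends to zero. Lemma~\ref{lem:channel} now gives
\[
\|v\|_{Z(D_\tau)}\lesssim\eta(f)+y(\tau)^2+y(\tau)^5 .
\]
Adding \eqref{eq:g}, we arrive at
\[
y(\tau)\le C\big(\eta(f)+y(\tau)^2+y(\tau)^5\big),
\]
with $C$ independent of $\tau$ and $f$.

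If $\delta_1$ is small, this inequality and Step 1 force $y(\tau)\le2C\eta(f)$ for all $\tau$, by a continuity argument starting from $\tau=-\infty$. Letting $\tau\to+\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorems~\ref{th:noreturn} and \ref{th:local}, for small $\varepsilon>0$ the set
\[
\M_0=\{f\in\M:\ \eta(f)<\varepsilon\}
\]
is contained in $\NN$. By Lemma~\ref{lem:cont}, it is relatively open in $\M$.

Let $f\in\M$. Since $(\Phi_Tf)^+=U(T)f^+$, the definition of $f^+$ and \eqref{eq:tail} show that $\eta(\Phi_Tf)\to0$. Fix $T\ge0$ with $\Phi_Tf\in\M_0$. As $\Phi_T$ is continuous and preserves $\M$, there is an open neighborhood $O$ of $f$ in $\HH$ with $\Phi_T(\M\cap O)\subset\M_0\subset\NN$. Conversely $\Phi_{-T}(\NN)\subset\M$, because $\NN\subset\M$. Hence
\[
\M\cap O=\Phi_{-T}(\NN)\cap O .
\]
By (A) and Theorem~\ref{th:local}, the right side is an embedded $C^\infty$ submanifold of codimension $n$. So $\M$ is one as well, and it is open if $n=0$.

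We have also shown that $\M=\bigcup_{T\ge0}\Phi_{-T}(\NN)$. Each of these sets is path connected and contains the fixed point $0$. Therefore $\M$ is path connected. The same conclusions hold for $\M_\phi=(\phi,0)+\M$.
\end{proof}

\end{document}
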